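\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,left=3cm,right=3cm,top=3cm,bottom=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\stab}{\mathrm{s}}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
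\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of a birational Torelli theorem]{A short proof of the birational Torelli theorem with a Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $S \subset \PP^3$ be a Kummer surface over $\CC$, and let $\beta_S$ be the natural Brauer class on its complement.
  Hoffmann and Reede proved that a birational map of $\PP^3$ which pulls back $\beta_{S'}$ to $\beta_S$ induces an
  isomorphism from $S$ to $S'$. They deduced a birational Torelli theorem for vector bundles of rank $2$ on curves of genus $2$.
  We give short proofs of these results. Weak factorization is replaced by the observation that a nonzero rational
  $3$-form on $\PP^3$ has a pole. The Brauer class of the moduli space is identified directly, by splitting it
  over the universal theta divisor.
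\end{abstract}

\maketitle

\section{Introduction}

A \emph{Kummer surface} will always mean a complex quartic $S \subset \PP^3$ that has $16$ nodes and is smooth elsewhere.
Such a quartic can be written as $A/\{\pm \id\}$ with $A$ an abelian surface.
Hoffmann and Reede \cite{HR} consider three Brauer classes on complements of Kummer surfaces:
\begin{itemize}
 \item The class $\beta_S \in \Br( \PP^3 \setminus S)$ has the double cover $A \to S$ as its ramification along $S$.
  It is the subject of Section \ref{sec:kummer}.
 \item A quadratic line complex $Q$ gives a conic bundle over $\PP^3$ that degenerates along a Kummer surface $S_Q$,
  and hence a class $\beta_Q \in \Br( \PP^3 \setminus S_Q)$. It is the subject of Section \ref{sec:quadratic}.
 \item For a smooth projective curve $C$ of genus $2$, the moduli space $\M_C( 2, \calO_C)$ of semistable bundles of rank $2$
  and trivial determinant is a $\PP^3$. The strictly semistable bundles form a Kummer surface $S_C$, and a class
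  $\beta_C \in \Br( \PP^3 \setminus S_C)$ obstructs the existence of a universal bundle.
  It is the subject of Section \ref{sec:moduli}.
\end{itemize}
The purpose of this note is to give a simpler proof of their main results:

\begin{thm}[Hoffmann--Reede] \label{thm:intro_S}
  Let $S$ and $S'$ be Kummer surfaces. Every birational map
  \begin{equation*}
    f \colon \PP^3 \dashrightarrow \PP^3 \qquad\text{with}\qquad f^*( \beta_{S'}) = \beta_S
  \end{equation*}
  induces an isomorphism $S \to S'$, and the abelian surfaces $A$ and $A'$ are then isomorphic.
\end{thm}

\begin{thm}[Hoffmann--Reede] \label{thm:intro_Q}
  Let $Q$ and $Q'$ be quadratic line complexes. Every birational map $f$ of $\PP^3$ with $f^*( \beta_{Q'}) = \beta_Q$
  induces an isomorphism $S_Q \to S_{Q'}$.
\end{thm}

\begin{thm}[Hoffmann--Reede] \label{thm:intro_C}
  Let $C$ and $C'$ be curves of genus $2$ for which there is a birational map
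  \begin{equation*}
    f \colon \M_C( 2, \calO_C) \dashrightarrow \M_{C'}( 2, \calO_{C'}) \qquad\text{with}\qquad f^*( \beta_{C'}) = \beta_C.
  \end{equation*}
  Then the abelian varieties $\Jac( C)$ and $\Jac( C')$ are isomorphic. If they have no real multiplication, then $C \cong C'$.
\end{thm}

The precise statements are Theorems \ref{thm:main}, \ref{thm:Q} and \ref{thm:C}, together with
Corollaries \ref{cor:S} and \ref{cor:C}.

The difficulty in Theorem \ref{thm:intro_S} is to show that a birational map cannot contract a Kummer surface.
In \cite{HR}, the weak factorization theorem \cite{weak} is used to show that contracted divisors are birationally ruled,
which $S$ is not because it has Kodaira dimension $0$. One could instead quote Abhyankar's theorem \cite{abhyankar} for the
ruledness, but that moves the work into the reference. We need neither result, and no blow-ups, ruled surfaces or Kodaira dimension.
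We pull back the rational $3$-form with polar divisor $S'$. The pullback must have a pole somewhere, and the single
formula \eqref{eq:omega} shows that this pole maps onto $S'$. The remaining step, from the ramification
to the abelian surfaces, is the one in \cite{HR}, except that the fundamental group of the smooth locus of $S$ is not needed.

For Theorem \ref{thm:intro_C}, one also has to know that $\beta_C = \beta_{S_C}$. In \cite{HR}, this is obtained from the
description of the moduli space in odd degree as a quadratic line complex and of its variety of lines, a Hecke correspondence,
a Morita equivalence, and a theorem of Nitsure on conic bundles. We use instead that $\beta_C$ vanishes on the universal
theta divisor, whose general fibre over $S_C$ has two components.

No result of \cite{HR} is used in the proofs below.

\section{Kummer surfaces and their Brauer class} \label{sec:kummer}

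All varieties are irreducible and defined over $\CC$. For a prime divisor $D$ on a smooth variety $X$, we write $\calO_{X, D}$
for the discrete valuation ring at its generic point. This ring defines a ramification map
\begin{equation*}
  \ram_D \colon \Br \CC( X) \longrightarrow H^1( \CC( D), \QQ/\ZZ).
\end{equation*}
The elements of order $2$ in the target correspond to the quadratic field extensions of $\CC( D)$.
We use the following standard properties; see \cite[Sections 1.4, 3.7 and 6.1]{CTS}.
\begin{itemize}
 \item[(R1)] For a dense open $U \subseteq X$, the group $\Br( U)$ consists of the classes in $\Br \CC( X)$ that are
  unramified along all prime divisors meeting $U$. Moreover, $\Br( \PP^3) = 0$.
 \item[(R2)] Let $h \colon Y \dashrightarrow X$ be a dominant rational map of smooth varieties, and let $Z \subset Y$ be a
  prime divisor that dominates $D$. If a uniformizer of $\calO_{X, D}$ has order $e$ along $Z$, then
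  $\ram_Z( h^* \beta) = e \cdot h_{|Z}^* \ram_D( \beta)$ for all $\beta \in \Br \CC( X)$.
 \item[(R3)] If $a \in \calO_{X, D}$ is a unit and $b \in \calO_{X, D}$ is a uniformizer, then the class of the conic
  $X_0^2 = a X_1^2 + b X_2^2$ has ramification $\CC( D)( \sqrt{a_{|D}})$ along $D$.
\end{itemize}

Let $S \subset \PP^3$ be a Kummer surface, with its double cover by an abelian surface \cite{hudson}
\begin{equation*}
  \pi \colon A \longrightarrow A/\{\pm \id\} = S.
\end{equation*}

\begin{defi} \label{def:beta_S}
  We write $\alpha_S \in H^1( \CC( S), \QQ/\ZZ)$ for the class of the extension $\CC( A)/\CC( S)$.
  The class $\beta_S \in \Br \CC( \PP^3)$ is characterized by
  \begin{equation*}
    \ram_S( \beta_S) = \alpha_S \qquad\text{and}\qquad \ram_D( \beta_S) = 0 \quad\text{for all prime divisors } D \neq S.
  \end{equation*}
\end{defi}

By (R1), at most one class has these properties, and it lies in $\Br( \PP^3 \setminus S)$. This is the class studied in \cite{HR}.
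Its existence is presupposed in Theorem \ref{thm:intro_S}. It also follows from Proposition \ref{prop:beta_C} below,
since every Kummer surface comes from a curve of genus $2$.

\begin{defi}
  A birational map $f \colon \PP^3 \dashrightarrow \PP^3$ is called a \emph{Cremona isomorphism} from $S$ to $S'$ if it is an
  open immersion near the generic point of $S$, and its restriction to $S$ extends to an isomorphism $S \to S'$.
\end{defi}

\begin{prop} \label{prop:pole}
  Let $S \subset \PP^3$ be a quartic surface with at most nodes as singularities, and let
  $f \colon \PP^3 \dashrightarrow \PP^3$ be birational. Then there is a prime divisor $D \subset \PP^3$ with
  \begin{equation*}
    f^*( \calO_{\PP^3, S}) = \calO_{\PP^3, D}.
  \end{equation*}
\end{prop}
\begin{proof}
  The canonical bundle of $\PP^3$ is $\calO( -4)$. So there is a rational $3$-form $\omega$ with divisor $-S$,
  and the nonzero form $f^* \omega$ has a pole along some prime divisor $D$.

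  Let $v$ be the valuation of $\calO_{\PP^3, D}$, and let $t$ be a uniformizer.
  Writing a nonzero rational function as $h = t^{v( h)} u$, we get
  \begin{equation} \label{eq:dlog}
    \frac{dh}{h} = v( h) \frac{dt}{t} + \frac{du}{u}
  \end{equation}
  with $du/u$ regular along $D$. As $dt \wedge dt = 0$, a wedge product of such forms has at most a simple pole along $D$.

  Since $\PP^3$ is proper, $f$ is defined at the generic point of $D$. Its image $p$ is a point of the scheme $S$,
  because $\omega$ is regular outside $S$. We identify the two function fields by means of $f^*$, so that
  $\calO_{\PP^3, p} \subseteq \calO_{\PP^3, D}$ is a local inclusion.

  Choose an affine chart containing $p$, with coordinates $x, y, z$ that vanish at $p$ if $p$ is a node. Then
  $\omega = dx \wedge dy \wedge dz / F$ for an equation $F$ of $S$. We order the coordinates in such a way that the partial
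  derivatives satisfy $v( F_x) \leq v( F_y), v( F_z)$. Now
  \begin{equation} \label{eq:omega}
    \omega \;=\; \frac{1}{F_x} \cdot \frac{dF}{F} \wedge dy \wedge dz
           \;=\; \frac{yz}{F_x} \cdot \frac{dF}{F} \wedge \frac{dy}{y} \wedge \frac{dz}{z}.
  \end{equation}

  Suppose that $p$ is a node. Its Hessian is nondegenerate, so $F_x, F_y, F_z$ generate the maximal ideal $( x, y, z)$ of
  $\calO_{\PP^3, p}$. Hence $v( y) \geq v( F_x)$ and $v( z) \geq 1$. Thus $yz/F_x$ vanishes along $D$, and the second
  expression in \eqref{eq:omega} has no pole along $D$, a contradiction.

  Therefore $S$ is smooth at $p$, which gives $v( F_x) = 0$. By \eqref{eq:dlog}, the first expression in \eqref{eq:omega} can
  only have a pole if $dt \wedge dy \wedge dz$ does not vanish along $D$, that is, if $dy \wedge dz$ restricts to a nonzero
  $2$-form on $D$. So $y_{|D}$ and $z_{|D}$ are algebraically independent. They lie in the residue field of $p$,
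  which forces $p$ to be the generic point of $S$.

  Finally, $\calO_{\PP^3, S} \subseteq \calO_{\PP^3, D}$ are discrete valuation rings of the same field, so they are equal.
\end{proof}

\begin{rem}
  The use of adjoint forms as Cremona invariants is classical and goes back to Kantor; see \cite{mella} for the history, and
  \cite[Lemma 3.1]{MP} for a related argument. In modern terms, the calculation above verifies the well-known fact that the pair
  $( \PP^3, S)$ is canonical. Araujo, Corti and Massarenti \cite{ACM} study such pairs together with the form $\omega$.
  They show that a birational map between two of them preserves the forms up to a scalar if and only if it restricts to a
  birational map of the quartics.
\end{rem}

\begin{thm} \label{thm:main}
  Let $S = A/\{\pm \id\}$ and $S' = A'/\{\pm \id\}$ be Kummer surfaces in $\PP^3$. Every birational map
  $f \colon \PP^3 \dashrightarrow \PP^3$ satisfying
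  \begin{equation*}
    f^*( \beta_{S'}) = \beta_S \in \Br \CC( \PP^3)
  \end{equation*}
  is a Cremona isomorphism from $S$ to $S'$. If such a map exists, then $A$ and $A'$ are isomorphic as abelian varieties.
\end{thm}
\begin{proof}
  Proposition \ref{prop:pole}, applied to $S'$, gives a prime divisor $D$ such that $f$ is an open immersion near the generic
  point of $D$ and maps $D$ birationally to $S'$. By (R2),
  \begin{equation*}
    \ram_D( \beta_S) = f_{|D}^*( \alpha_{S'}) \neq 0.
  \end{equation*}
  Hence $D = S$ and $f_{|S}^*( \alpha_{S'}) = \alpha_S$. The latter means that $f_{|S}^* \colon \CC( S') \to \CC( S)$ extends to
  an isomorphism $\CC( A') \to \CC( A)$ of the quadratic extensions, which necessarily intertwines their Galois involutions.
  In other words, $f_{|S}$ lifts to a birational map
  \begin{equation*}
    g \colon A \dashrightarrow A' \qquad\text{with}\qquad g \circ (-\id) = (-\id) \circ g.
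  \end{equation*}

  A rational map from a smooth variety to an abelian variety is a morphism \cite[Theorem 4.9.4]{BL}. Applying this to $g$ and
  $g^{-1}$, we see that $g$ is an isomorphism of varieties. It descends to an isomorphism $S \to S'$ that extends $f_{|S}$.
  The isomorphism $g - g( 0)$ preserves the origins, and is therefore a homomorphism \cite[Proposition 1.2.1]{BL}.
\end{proof}

This completes the proof of Theorem \ref{thm:intro_S}. To recover the embedding of $S$ as well, one needs the principal
polarization $\theta \in \NS( A)$ for which $\pi^* \calO_S( 1)$ has class $2 \theta$.
We say that $A$ has \emph{real multiplication} if $\End( A) \otimes \QQ$ contains a real quadratic field.

\begin{lemma} \label{lem:theta}
  An abelian surface without real multiplication has at most one principal polarization.
\end{lemma}
\begin{proof}
  Two principal polarizations on $A = V/\Lambda$ are positive definite Hermitian forms $H$ and $H'$ on $V \cong \CC^2$ whose
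  imaginary parts are integral and unimodular on $\Lambda$. Define $\psi \in \GL( V)$ by $H'( u, w) = H( \psi u, w)$.
  Unimodularity gives $\psi( \Lambda) = \Lambda$. By the spectral theorem, $\psi$ is diagonalizable with real eigenvalues
  $\lambda, \mu > 0$.

  On $\Lambda \cong \ZZ^4$, the automorphism $\psi$ has eigenvalues $\lambda, \lambda, \mu, \mu$. So $\lambda$ and $\mu$ are
  algebraic integers with $\lambda \mu = 1$ and $\lambda + \mu \in \QQ$. If they were irrational, then $\QQ[ \psi]$ would be a
  real quadratic field. Hence $\lambda = \mu = 1$, which means $H = H'$.
\end{proof}

\begin{cor} \label{cor:S}
  For fixed $S$, the surfaces $S'$ admitting a map $f$ as in Theorem \ref{thm:main} fall into finitely many classes under
  projective equivalence. If $A$ has no real multiplication, then they are all projectively equivalent to $S$.
\end{cor}
\begin{proof}
  We know that $A' \cong A$. Up to automorphisms, an abelian variety has only finitely many principal polarizations
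  \cite[Theorem 1.1]{naranori}. In view of Lemma \ref{lem:theta}, it remains to recall why $( A, \theta)$ determines $S$ up to
  projective equivalence.

  An isomorphism $( A, \theta) \to ( A', \theta')$ descends to an isomorphism $h \colon S \to S'$ for which
  $N = h^* \calO_{S'}( 1) \otimes \calO_S( -1)$ is numerically trivial. So $\chi( N) = \chi( \calO_S) = 2$.
  As the dualizing sheaf of $S$ is trivial, $N$ or $N^{-1}$ has a nonzero section. Its zero divisor has degree $0$,
  so $N$ is trivial. Both quartics are embedded by complete linear systems, and hence $h$ extends to an automorphism of $\PP^3$.
\end{proof}

\section{Quadratic line complexes and their Brauer class} \label{sec:quadratic}

A \emph{quadratic line complex} is a smooth threefold $Q$ cut out by a quadric on the Grassmannian
$\Grass_1( \PP^3) \subset \PP^5$ of lines in $\PP^3$. The incidence variety
\begin{equation*}
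  I_Q = \{ ( p, \ell) \in \PP^3 \times Q : p \in \ell \}
\end{equation*}
is smooth, being a $\PP^1$-bundle over $Q$. Its classical geometry is as follows \cite[Sections 6.2 and 6.3]{GH}.
The projection $I_Q \to \PP^3$ is a conic bundle which degenerates exactly over a Kummer surface $S_Q$. Over each smooth point of
$S_Q$, the fibre consists of two distinct lines. The abelian double cover $A_Q \to S_Q$ parameterizes the lines in the singular fibres.

We write $\beta_Q \in \Br( \PP^3 \setminus S_Q)$ for the class of the smooth part of this conic bundle.
Its ramification is given by the usual calculation for conic bundles, as in \cite{AM}.

\begin{prop} \label{prop:beta_Q}
  Every quadratic line complex $Q$ satisfies $\beta_Q = \beta_{S_Q}$.
\end{prop}
\begin{proof}
  Over $R = \calO_{\PP^3, S_Q}$, the conic can be diagonalized as $X_0^2 = a X_1^2 + b X_2^2$ with $a$ a unit and $b$ in the
  maximal ideal. Since $I_Q$ is regular at the point $( 0 : 0 : 1)$ of the closed fibre, $b$ is a uniformizer.
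  By (R3), the ramification of $\beta_Q$ along $S_Q$ is the field of definition of the two lines $X_0 = \pm \sqrt{a} X_1$
  in the closed fibre. This field is $\CC( A_Q)$.
\end{proof}

\begin{thm} \label{thm:Q}
  Let $Q$ and $Q'$ be quadratic line complexes. Every birational map $f$ of $\PP^3$ with $f^*( \beta_{Q'}) = \beta_Q$ is a
  Cremona isomorphism from $S_Q$ to $S_{Q'}$. If such a map exists, then $A_Q$ and $A_{Q'}$ are isomorphic as abelian varieties.
\end{thm}
\begin{proof}
  Proposition \ref{prop:beta_Q} makes this a case of Theorem \ref{thm:main}.
\end{proof}

\section{Moduli spaces of vector bundles in genus 2} \label{sec:moduli}

This section is independent of Section \ref{sec:quadratic}. Fix a smooth projective curve $C$ of genus $2$, with Jacobian
$A_C = \Pic^0( C)$. For $L \in A_C$, the curve
\begin{equation*}
  \Theta_L = \{ L( x) : x \in C \} \subset \Pic^1( C)
\end{equation*}
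is a translate of the theta divisor $\Theta = \Theta_{\calO_C}$. Since $\Theta$ defines a principal polarization, these
translates are pairwise distinct, and $|2 \Theta|$ is a base point free linear system of dimension $3$.
We abbreviate $\M_C( 2, \calO_C)$ to $\M$. The following description is \cite[Theorem 2 and Proposition 6.3]{nararam}.

\begin{thm}[Narasimhan--Ramanan]
  There is an isomorphism $\M \to |2 \Theta| \cong \PP^3$ under which $[E]$ corresponds to a divisor $D_E$ with support
  \begin{equation*}
    \{ \xi \in \Pic^1( C) : H^0( C, E \otimes \xi) \neq 0 \}.
  \end{equation*}
  The complement of the stable locus $\M^{\stab}$ is a Kummer surface $S_C$, with double cover $A_C \to S_C$ given by
  $L \mapsto [L \oplus L^{-1}]$.
\end{thm}

Let $\calM$ be the stack of semistable bundles of rank $2$ on $C$ whose determinant is trivial, with no trivialization chosen.
It is smooth and irreducible. Its stable part $\calM^{\stab}$ is a $\Gm$-gerbe over $\M^{\stab}$, and
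\begin{equation*}
  \beta_C \in \Br( \M^{\stab})
\end{equation*}
is by definition the class of this gerbe. Recall that the class of a $\Gm$-gerbe vanishes if and only if the gerbe carries a
line bundle of \emph{weight} $1$, that is, one on which each scalar automorphism $\lambda$ acts as multiplication by $\lambda$.

The next lemma is a special case of a theorem of Ramanan \cite[Theorem 2]{ramanan}. We include the standard proof by weights;
compare \cite{DN, hoffmann}.

\begin{lemma} \label{lem:nonzero}
  The class $\beta_C$ is not zero.
\end{lemma}
\begin{proof}
  Otherwise, $\calM^{\stab}$ carries a line bundle of weight $1$. Extend it to a coherent sheaf on $\calM$ and take the double
  dual. As $\calM$ is smooth and connected, the result is a line bundle of weight $1$ on $\calM$.
  But the automorphism group $\GL_2$ of $\calO_C \oplus \calO_C$ acts on its fibre by a power of the determinant,
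  so the weight is even.
\end{proof}

Now consider the universal theta divisor
\begin{equation*}
  I = \{ ( [E], \xi) \in \M \times \Pic^1( C) : \xi \in D_E \}
\end{equation*}
with its projection $\pr \colon I \to \M$. Because $|2 \Theta|$ has no base points, $I$ is a $\PP^2$-bundle over $\Pic^1( C)$,
and hence a smooth variety of dimension $4$.

\begin{lemma} \label{lem:split}
  The class $\pr^*( \beta_C)$ vanishes on $\pr^{-1}( \M^{\stab})$.
\end{lemma}
\begin{proof}
  Let $E$ be stable, and let $\xi \in D_E$. A nonzero section of $E \otimes \xi$ has no zeros, since it would otherwise give a line
  subbundle of $E$ of degree $\geq 0$. Two linearly independent sections would therefore trivialize $E \otimes \xi$,
  which has degree $2$. So $H^0( C, E \otimes \xi)$ has dimension exactly $1$.

  Choose a Poincar\'{e} line bundle on $C \times \Pic^1( C)$. By Grauert's theorem, the lines $H^0( C, E \otimes \xi)$ then form a
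  line bundle on the smooth stack $\calM^{\stab} \times_{\M} I$, and it has weight $1$.
\end{proof}

\begin{prop} \label{prop:beta_C}
  Every curve $C$ of genus $2$ satisfies $\beta_C = \beta_{S_C}$.
\end{prop}
\begin{proof}
  Put $\rho = \ram_{S_C}( \beta_C)$. As $\beta_C$ is unramified along all other prime divisors, we have to show that
  $\rho = \alpha_{S_C}$. Lemma \ref{lem:nonzero} and (R1) give $\rho \neq 0$.

  If $L \not\cong L^{-1}$, then the fibre of $\pr$ over $[L \oplus L^{-1}]$ is the reduced divisor $\Theta_L + \Theta_{L^{-1}}$.
  Consider a point of this fibre that lies on only one of the two components. Then $\pr$ is smooth at this point,
  and the point has exactly one preimage under
  \begin{equation*}
    A_C \times C \longrightarrow I, \qquad ( L, x) \longmapsto \big( [L \oplus L^{-1}], L( x) \big).
  \end{equation*}
  So $A_C \times C$ maps birationally onto a prime divisor $Z \subset I$ that dominates $S_C$, and (R2) applies to $Z$ with $e = 1$.
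  By Lemma \ref{lem:split}, $\rho$ vanishes over $\CC( Z) = \CC( A_C \times C)$.

  The cyclic extension of $\CC( S_C)$ defined by $\rho$ thus embeds into $\CC( A_C \times C)$. It is contained in $\CC( A_C)$,
  since this subfield is algebraically closed in $\CC( A_C \times C)$. Being nontrivial, it equals the quadratic extension $\CC( A_C)$.
\end{proof}

\begin{rem}
  Besides \cite{HR}, the ramification of this gerbe is also determined by Ghosh, Gong and Lieblich \cite{GGL}, who allow twisted
  bundles and more general ground fields. Their Torelli theorems concern isomorphisms rather than birational maps.
  Generalized theta divisors were used by Ma \cite[Section 5]{ma} to split a different obstruction class,
  on the Jacobian of the generic curve.
\end{rem}

\begin{thm} \label{thm:C}
  Let $C$ and $C'$ be smooth projective curves of genus $2$. Every birational map
  \begin{equation*}
    f \colon \M_C( 2, \calO_C) \dashrightarrow \M_{C'}( 2, \calO_{C'}) \qquad\text{with}\qquad f^*( \beta_{C'}) = \beta_C
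  \end{equation*}
  is a Cremona isomorphism from $S_C$ to $S_{C'}$. If such a map exists, then $A_C$ and $A_{C'}$ are isomorphic as abelian varieties.
\end{thm}
\begin{proof}
  Proposition \ref{prop:beta_C} makes this a case of Theorem \ref{thm:main}.
\end{proof}

\begin{cor} \label{cor:C}
  For fixed $C$, the curves $C'$ admitting a map $f$ as in Theorem \ref{thm:C} fall into finitely many isomorphism classes.
  If $A_C$ has no real multiplication, then they are all isomorphic to $C$.
\end{cor}
\begin{proof}
  By the classical Torelli theorem \cite[Theorem 11.1.7]{BL}, $C'$ is determined by its principal polarization on
  $A_{C'} \cong A_C$. There are finitely many of these up to automorphisms \cite[Theorem 1.1]{naranori},
  and only one in the absence of real multiplication by Lemma \ref{lem:theta}.
\end{proof}

\end{document}
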